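\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.045in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}

\title{Green's function decay forces infinitely many cut times:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Halberstam and Hutchcroft (Ann.\ Probab.\ 2023) that a countable Markov chain has infinitely many cut times almost surely whenever its Green's function decays along the trajectory at a rate satisfying a sharp integral test. The proof is a first moment computation based on one application of the maximal inequality for non-negative supermartingales, and treats all countable chains at once. It also shows that polynomial decay along a subsequence of times is enough.
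\end{abstract}

\section{Introduction}

A sequence $(x_n)_{n\geq 0}$ has a \textbf{cut time} at $n$ if none of the values $x_0,\ldots,x_n$ occurs again after time $n$. For simple random walk on $\mathbb{Z}^d$ such times were first considered by Erd\H{o}s and Taylor \cite{ET}, and there are infinitely many of them almost surely in every dimension $d\geq 3$; see \cite{Lawler,JP}. The work of James and Peres \cite{JP} and Blach\`ere \cite{Blachere} gives the same conclusion on every transient Cayley graph. James and Peres also explained how cut times bear on a conjecture of Diaconis and Freedman \cite{DF} about exchangeable events.

For general chains, transience is not enough. A counterexample among birth-death chains was found by James, Lyons, and Peres \cite{JLP}, and Cs\'aki, F\"oldes, and R\'ev\'esz \cite{CFR} gave a series test for such chains. Benjamini, Gurel-Gurevich, and Schramm \cite{BGS} produced a counterexample among bounded degree graphs, and proved that the number of cut times of a transient chain nevertheless always has infinite mean. Halberstam and Hutchcroft \cite{HH} then showed that a very mild quantitative form of transience guarantees infinitely many cut times almost surely, and used this to settle a conjecture from \cite{BGS} on walks of positive speed. The purpose of this paper is to give a much simpler proof of their theorem.

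To state it, let $M=(\Omega,P)$ be a Markov chain with countable state space $\Omega$ and transition kernel $P$. We do not assume that $M$ is irreducible, reversible, or locally finite. Write $\bbP_x$ and $\bbE_x$ for the law and expectation of a trajectory $X=(X_n)_{n\geq 0}$ with $X_0=x$, and define the \textbf{Green's function} and the \textbf{hitting probabilities} by
\[
\bbG(x,y)=\sum_{n\geq 0}P^n(x,y) \qquad\text{and}\qquad \bbH(x,y)=\bbP_x(X_n=y \text{ for some } n\geq 0),
\]
so that $\bbH\leq 1\wedge\bbG$. A sequence $(a_n)$ \textbf{decays at least polynomially} if, for some $c>0$, we have $a_n\leq n^{-c}$ for all large $n$.

\begin{theorem}[{Halberstam and Hutchcroft \cite[Theorem 1.1]{HH}}]\label{thm:main}
Let $X$ be a trajectory of a countable Markov chain started at any state. Suppose that $\Phi:[0,\infty)\to(0,1]$ is a decreasing bijection, with inverse function $\Phi^{-1}$, such that
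\begin{equation}\label{eq:hyp}
\int_0^1\frac{\mathrm{d}u}{u\,(1\vee\log\Phi^{-1}(u))}=\infty
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\bbG(X_n,X_m)}{\Phi(n)}<\infty\quad\text{a.s.\ for every $m\geq 0$.}
\end{equation}
Then $X$ has infinitely many cut times almost surely. This is also the case if, almost surely, $\bbG(X_n,X_m)$ decays at least polynomially in $n$ for each $m\geq 0$.
\end{theorem}

The integral test is sharp for birth-death chains \cite[Section 4]{HH}. We obtain Theorem \ref{thm:main} from the following statement, which holds for every chain and does not involve a rate function.

\begin{theorem}\label{thm:path}
Let $X$ be a trajectory of a countable Markov chain. Almost surely, the following holds for every $m\geq 0$. If $X$ has no cut time in $[m,\infty)$, then the sequence $Z_n=\bbH(X_n,X_m)$ is strictly positive and its running minimum $Z_n^*=\min_{0\leq k\leq n}Z_k$ satisfies
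\begin{equation}\label{eq:sum}
\sum_{n\geq 2}\frac{1}{\log n}\log\frac{Z_n^*}{Z_{n+1}^*}<\infty.
\end{equation}
In particular, $Z_n=n^{-o(1)}$ as $n\to\infty$ in this case.
\end{theorem}

\begin{remark}
We deduce Theorem \ref{thm:main} from Theorem \ref{thm:path} one trajectory at a time. Thus the decay need not hold with probability one: there are infinitely many cut times almost surely on the event that it holds for infinitely many $m$. This is the form in which the theorem is applied to killed walks in \cite[Section 3]{HH}.
\end{remark}

Theorem \ref{thm:path} shows that it suffices to have polynomial decay along a subsequence. This gives the following extension of \cite[Corollary 1.3]{HH}. By a union bound, its hypothesis is satisfied whenever each $y$ admits some $d>2$ with $P^n(x,y)=O(n^{-d/2})$.

\begin{corollary}\label{cor:tail}
Let $X$ be a trajectory of a countable Markov chain started at $x$. Suppose that for each state $y$ there is $\varepsilon>0$ such that $\bbP_x(X_k=y\text{ for some }k\geq n)\leq n^{-\varepsilon}$ for infinitely many $n$. Then $X$ has infinitely many cut times almost surely.
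\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:tail} given Theorem \ref{thm:path}]
The probability in question is $\bbE_x\bbH(X_n,y)$, so Fatou's lemma gives $\liminf_n n^{\varepsilon}\,\bbH(X_n,y)<\infty$ almost surely. Hence, almost surely, there is no state $y$ for which $\bbH(X_n,y)=n^{-o(1)}$, and the claim follows from Theorem \ref{thm:path}.
\end{proof}

\noindent\textbf{Comparison with earlier arguments.}
The only previous proof of Theorem \ref{thm:main} that we know of is the one in \cite{HH}. It embeds the chain in a continuous process, selects a sparse sequence of scales on which the hitting probability falls mostly by large drops, and compares the conditional and unconditional expected numbers of permanent large drops on each scale. It then decouples the scales, applies a Borel--Cantelli lemma for dependent events, and removes its standing assumptions on the chain by three reductions. None of these steps is needed here. We make successive attempts to find a cut time and observe that a failed attempt is unlikely to lower the running minimum by much unless that attempt had a good chance of success. Since at most one attempt succeeds, these chances sum to at most one.

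Several ingredients are borrowed. The idea of finding cut times among the running minima of $\bbH(X_n,y)$ by optional stopping is due to Benjamini, Gurel-Gurevich, and Schramm \cite{BGS} and is also the starting point of \cite{HH}, from which we take the word \emph{permadrop}. Successive attempts of this kind are the usual way to construct regeneration times, as in Sznitman and Zerner \cite{SZ}. A similar scheme, in which a tail of order $1/s$ also produces a logarithm, appears in Burdzy's proof \cite{Burdzy} that Brownian motion has no points of increase; see also Peres \cite{Peres}. Our contribution is the comparison in Lemma \ref{lem:depth} and the weighted sum that turns it into the sharp criterion.

\medskip
\noindent\textbf{Organisation.}
In Section \ref{subsec:attempts} we define the attempts and prove the key estimate, and in Section \ref{subsec:sum} we sum this estimate to obtain a theorem about supermartingales. Theorems \ref{thm:main} and \ref{thm:path} are deduced in Section \ref{subsec:complete}.

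\medskip
\noindent\textbf{Notation.}
For any process $Z$ we write $Z_n^*=\min_{0\leq k\leq n}Z_k$. We use the convention $\inf\emptyset=\infty$.

\section{Proof of the main theorem}

Let $Z=(Z_n)_{n\geq 0}$ be a non-negative supermartingale with respect to a filtration $(\cF_n)_{n\geq 0}$. We say that $Z$ has a \textbf{permadrop} at time $n$ if $Z_k<Z_n^*$ for every $k>n$. Our main task is to prove the following.

\begin{theorem}\label{thm:super}
Let $Z$ be a non-negative supermartingale. Then \eqref{eq:sum} holds almost surely on the event that $Z$ never vanishes and has only finitely many permadrops.
\end{theorem}

We will use the standard \textbf{maximal inequality}: if $\rho$ is a stopping time and $L$ is $\cF_\rho$-measurable and positive on $\{\rho<\infty\}$, then
\begin{equation}\label{eq:max}
\bbP\bigl(Z_n\geq L\text{ for some }n\geq\rho \bigm| \cF_\rho\bigr)\leq Z_\rho/L\qquad\text{a.s.\ on }\{\rho<\infty\}.
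\end{equation}
This follows from optional stopping at the first time $n\geq\rho$ for which $Z_n\geq L$.

\subsection{Successive attempts and their depths}\label{subsec:attempts}

Fix an integer $N\geq 3$ and define stopping times $(\sigma_i)_{i\geq N}$ by
\[
\sigma_N=N\qquad\text{and}\qquad \sigma_{i+1}=\inf\{n>\sigma_i: Z_n\geq Z^*_{\sigma_i}\},
\]
with $\sigma_{i+1}=\infty$ if $\sigma_i=\infty$. Note that $\sigma_i\geq i$. We regard the interval from $\sigma_i$ to $\sigma_{i+1}$ as an attempt to make a permadrop at time $\sigma_i$. Attempt $i$ \textbf{succeeds} if $\sigma_i<\infty=\sigma_{i+1}$, in which case $Z$ does have a permadrop at $\sigma_i$. At most one attempt succeeds, so
\begin{equation}\label{eq:q}
\sum_{i\geq N}q_i\leq 1,\qquad\text{where}\qquad q_i=\bbP(\text{attempt $i$ succeeds}).
\end{equation}
Define the \textbf{depth} of attempt $i$ to be
\[
\xi_i=\log\frac{Z^*_{\sigma_i}}{Z^*_{\sigma_{i+1}}}\quad\text{ if $\sigma_{i+1}<\infty$ and $Z^*_{\sigma_{i+1}}>0$,}\qquad\text{and}\qquad \xi_i=0\quad\text{ otherwise.}
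\]
An attempt that goes deep is likely to succeed, and this bounds the tail of $\xi_i$ in terms of $q_i$.

\begin{lemma}\label{lem:depth}
For every $i\geq N$ and $s>0$ we have $\bbP(\xi_i>s)\leq(1+1/s)\,q_i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:depth}]
Let
\[
\rho=\inf\bigl\{n:\sigma_i<n<\sigma_{i+1}\text{ and }Z_n<e^{-s}Z^*_{\sigma_i}\bigr\}.
\]
This is a stopping time because $\{\sigma_i<n<\sigma_{i+1}\}\in\cF_n$. If $\xi_i>s$, then $Z_n<e^{-s}Z^*_{\sigma_i}$ for some $\sigma_i<n\leq\sigma_{i+1}$, and $n\neq\sigma_{i+1}$ since $Z_{\sigma_{i+1}}\geq Z^*_{\sigma_i}$. Thus $\{\xi_i>s\}\subseteq\{\rho<\infty\}$.

Now apply \eqref{eq:max} with $L=Z^*_{\sigma_i}$. On $\{\rho<\infty\}$, with conditional probability at least $1-e^{-s}$, the process stays strictly below $Z^*_{\sigma_i}$ from time $\rho$ onwards. When this happens attempt $i$ succeeds, since it had not ended by time $\rho$. Therefore
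\[
q_i\geq(1-e^{-s})\,\bbP(\rho<\infty)\geq(1-e^{-s})\,\bbP(\xi_i>s),
\]
and the claim follows since $(1-e^{-s})^{-1}=1+(e^s-1)^{-1}\leq 1+1/s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}\label{subsec:sum}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Fix $N\geq 3$ and keep the notation above. For each $i\geq N$, Lemma \ref{lem:depth} gives
\[
\bbE[\xi_i\wedge\log i]=\int_0^{\log i}\bbP(\xi_i>s)\,\mathrm{d}s
\leq\frac{1}{i^2}+q_i\int_{i^{-2}}^{\log i}\Bigl(1+\frac1s\Bigr)\mathrm{d}s
\leq\frac{1}{i^2}+4q_i\log i.
\]
Dividing by $\log i\geq 1$ and summing with the help of \eqref{eq:q}, we obtain
\[
\bbE\sum_{i\geq N}\Bigl(\frac{\xi_i}{\log i}\wedge 1\Bigr)\leq\sum_{i\geq N}\frac1{i^2}+4<\infty.
\]
The series on the left therefore converges almost surely. In particular, only finitely many of its terms are affected by the truncation, so $\sum_{i\geq N}\xi_i/\log i<\infty$ almost surely.

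If $Z$ never vanishes and has no permadrop in $[N,\infty)$, then every $\sigma_i$ is finite. Since $\sigma_i\geq i$, we have almost surely on this event that
\[
\sum_{n\geq N}\frac{1}{\log n}\log\frac{Z_n^*}{Z^*_{n+1}}
\leq\sum_{i\geq N}\frac{1}{\log i}\sum_{n=\sigma_i}^{\sigma_{i+1}-1}\log\frac{Z_n^*}{Z^*_{n+1}}
=\sum_{i\geq N}\frac{\xi_i}{\log i}<\infty.
\]
Taking the union of these events over $N\geq 3$ proves the theorem.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{subsec:complete}

\begin{proof}[Proof of Theorem \ref{thm:path}]
For each state $y$, the process $(\bbH(X_n,y))_{n\geq 0}$ is a non-negative supermartingale, because
\[
\sum_{z\in\Omega}P(x,z)\bbH(z,y)=\bbP_x(X_n=y\text{ for some }n\geq 1)\leq\bbH(x,y).
\]
Each of its permadrops occurs at a cut time of $X$, since states with different values of $\bbH(\cdot,y)$ are different. As $\Omega$ is countable, almost surely the conclusion of Theorem \ref{thm:super} holds for all $y$ simultaneously and $P(X_n,X_{n+1})>0$ for all $n$. We work on this event.

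Suppose that $X$ has no cut time in $[m,\infty)$ and let $Z_n=\bbH(X_n,X_m)$, so that $Z$ has no permadrop in $[m,\infty)$. We have $Z_m=1$, and $Z_{n+1}>0$ implies $Z_n>0$ because $P(X_n,X_{n+1})>0$. If $Z$ ever vanished, there would thus be a last time $n\geq m$ at which it is positive, and $Z$ would have a permadrop at that time. Hence $Z$ never vanishes, and \eqref{eq:sum} follows from Theorem \ref{thm:super}.

Finally, Kronecker's lemma states that if $\sum a_n/b_n$ converges and $0<b_n\uparrow\infty$, then $\sum_{k\leq n}a_k=o(b_n)$. Applied to \eqref{eq:sum}, it yields $\log(Z_2^*/Z_{n+1}^*)=o(\log n)$. Since $Z_n^*\leq Z_n\leq 1$, it follows that $Z_n=n^{-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a trajectory that satisfies the conclusion of Theorem \ref{thm:path} and has no cut time in $[m,\infty)$ for some $m$. It suffices to show that both decay hypotheses fail for this trajectory and this $m$. Let $Z_n=\bbH(X_n,X_m)\leq 1\wedge\bbG(X_n,X_m)$. Since $Z_n=n^{-o(1)}$, the sequence $\bbG(X_n,X_m)$ does not decay at least polynomially.

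Suppose that $\limsup_n\bbG(X_n,X_m)/\Phi(n)<\infty$, and choose $C<\infty$ such that $Z_n\leq C\Phi(n)$ for all $n\geq 0$. The numbers $u_n=Z_n^*/C$ are positive and non-increasing, and satisfy $u_n\leq\Phi(n)\to 0$. For $0<u\leq u_n$ we have $\Phi^{-1}(u)\geq n$. Splitting the integral at the points $u_n$ and using \eqref{eq:sum}, we get
\[
\int_0^1\frac{\mathrm{d}u}{u\,(1\vee\log\Phi^{-1}(u))}
\leq\int_{u_2}^1\frac{\mathrm{d}u}{u}+\sum_{n\geq 2}\frac{1}{\log n}\int_{u_{n+1}}^{u_n}\frac{\mathrm{d}u}{u}
=\log\frac{1}{u_2}+\sum_{n\geq 2}\frac{1}{\log n}\log\frac{Z_n^*}{Z_{n+1}^*}<\infty,
\]
which contradicts the first condition in \eqref{eq:hyp}.
\end{proof}

\end{document}
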